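\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
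\numberwithin{equation}{section}

\title[Dyson-type identities for mixed forms]{Kloosterman sums and Dyson-type identities for products of mock and partial theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider arbitrary polynomials in powers of $q$, weakly holomorphic modular forms, mock theta functions and partial theta functions. If such a series has rational coefficients, we prove that the integers split into finitely many residue classes, on each of which the coefficients either have a Hardy--Ramanujan asymptotic or grow at most polynomially. The second case occurs exactly when an explicit family of Kloosterman sums vanishes. In weight at most $0$ it follows that the signs are eventually periodic and that the zeros obey a Skolem--Mahler--Lech theorem. In weight $1/2$ the same holds outside finitely many quadratic sequences. In particular, this applies to all linear identities and inequalities among Garvan's $k$-ranks.
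\end{abstract}

\maketitle

\section{Introduction}

The rank of a partition is its largest part minus its number of parts. Write $N(a,m;n)$ for the number of partitions of $n$ with rank congruent to $a$ modulo $m$. To explain Ramanujan's congruences modulo $5$ and $7$, Dyson \cite{Dyson} conjectured a list of identities, one of which is
\begin{equation}\label{Dyson identity}
N(0,5;5n+4)=N(1,5;5n+4)=N(2,5;5n+4).
\end{equation}
They were proved by Atkin and Swinnerton-Dyer \cite{ASD}. Sun \cite{Sun} found an analytic proof. He started from the exact form of Bringmann's asymptotic formula \cite{Bringmann} and showed that the Kloosterman sums in it cancel, one modulus at a time.

This proof raises two questions. Does every identity like \eqref{Dyson identity} come from vanishing Kloosterman sums? And must an identity which holds for infinitely many $n$ hold on an arithmetic progression? The natural setting for these questions is much larger than that of the rank, because many generating functions in partition theory are neither modular nor mock modular. With $(a;q)_\infty\defeq\prod_{j\geq0}(1-aq^j)$, unimodal sequences and partitions without sequences are counted by
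\[
\frac1{(q;q)_\infty^2}\sum_{l\geq0}(-1)^lq^{l(l+1)/2}\qquad\text{and}\qquad\frac{(-q^3;q^3)_\infty}{(q^2;q^2)_\infty}\,\chi(q),
\]
where $\chi(q)$ is a third order mock theta function (see \cite{BN,BMahlburg}). Garvan's $k$-rank \cite{Garvan}, which is Dyson's rank when $k=2$, has the generating function
\begin{equation}\label{k-rank}
\sum_{n}N_k(r,n)q^n=\frac1{(q;q)_\infty}\sum_{l\geq1}(-1)^{l-1}q^{l((2k-1)l-1)/2+|r|l}(1-q^l).
\end{equation}
We write $N_k(a,m;n)\defeq\sum_{r\equiv a\Mod m}N_k(r,n)$.

In this paper we treat the whole algebra in which these series lie. Let $q=e(\tau)=e^{2\pi i\tau}$ for $\tau\in\HH$. Let $\mR$ be the complex span of all products
\begin{equation}\label{monomial}
q^j\,g\,h_1\cdots h_e\qquad(j\in\Q,\ e\geq0),
\end{equation}
where $g$ is a weakly holomorphic modular form of some weight $k_0\in\frac12\Z$ on a congruence subgroup, and each $h_i$ is either a mock theta function of weight $\frac12$ or a partial theta function
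\begin{equation}\label{partial theta}
\sum_{l\geq1}\xi(l)q^{tl^2}\qquad(t\in\Q_{>0},\ \xi\text{ periodic}).
\end{equation}
We give \eqref{monomial} the weight $k_0+\frac e2$. An element of $\mR$ has \emph{weight at most $k$} if it is a sum of products of weights at most $k$.

\begin{theorem}\label{dichotomy}
Let $F=\sum_{n\in\Z}a(n)q^n\in\mR$ have rational coefficients. There is an integer $M\geq1$ such that, for each $b\Mod M$, one of the following holds as $n\to\infty$ with $n\equiv b\Mod M$.
\begin{enumerate}
\item[{\rm(i)}] We have $a(n)\sim Cn^{\delta}e^{4\pi\sqrt{\lambda n}}$ for some $C\neq0$, $\delta\in\frac14\Z$ and $\lambda\in\Q_{>0}$.
\item[{\rm(ii)}] We have $a(n)=O(n^A)$ for some $A$.
\end{enumerate}
\end{theorem}

Theorem~\ref{criterion} below describes the classes of type (ii): they are exactly those on which a certain family of Kloosterman sums vanishes. So the mechanism of \cite{Sun} is necessary for every identity of Dyson's type in $\mR$. In small weight it is also sufficient, up to unary theta series.

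\begin{theorem}\label{small weight}
Let $b\Mod M$ be a class of type {\rm(ii)}, and put $F^b\defeq\sum_{n\equiv b\Mod M}a(n)q^n$.
\begin{enumerate}
\item[{\rm(a)}] If $F$ has weight at most $0$, then $F^b$ is a Laurent polynomial.
\item[{\rm(b)}] If $F$ has weight at most $\frac12$, then $F^b$ is a finite linear combination of powers $q^j$ and of series \eqref{partial theta} multiplied by powers $q^j$.
\end{enumerate}
\end{theorem}

By a \emph{quadratic sequence} we mean a set $\{j+tl^2:l\geq1\}$ with $j\in\Q$ and $t\in\Q_{>0}$.

\begin{corollary}\label{SML}
Let $F=\sum_{n\in\Z}a(n)q^n\in\mR$ have weight at most $0$. Then $\{n\geq0:a(n)=0\}$ is the union of a finite set and finitely many arithmetic progressions. If the $a(n)$ are rational, then $\sgn a(n)$ is eventually periodic. In weight at most $\frac12$, both statements hold for $n$ outside finitely many quadratic sequences.
\end{corollary}

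\begin{corollary}\label{k-rank corollary}
Let $a(n)$ be a finite rational linear combination of sequences $N_k(a,m;n+j)$, where $k,a,m,j$ may all vary. Outside a finite set and finitely many quadratic sequences, $\sgn a(n)\in\{-1,0,1\}$ agrees with a periodic function of $n$.
\end{corollary}

\begin{remark}
The series \eqref{partial theta} show that the quadratic sequences are needed in Corollary~\ref{SML}. In higher weight a class of type (ii) can carry a cusp form, and we prove nothing about the zeros on such a class. We also do not treat noncongruence subgroups or mock theta functions of weight $\frac32$.
\end{remark}

Periodic sign patterns have been established for many particular series. See \cite{BHHK,BBHK} for eta and theta quotients, and \cite{Dastidar} for a mock theta function; the last paper asks for a systematic treatment of Ramanujan's mock theta functions. The circle method was extended to mixed mock modular forms by Bringmann and Mahlburg \cite{BMahlburg} and by Bringmann and Manschot \cite{BManschot}, and to false theta functions by Bringmann and Nazaroglu \cite{BN}.

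For a given series one looks, on each residue class, for the first term of the circle method which does not cancel. There are two obstacles to doing this in general. First, the search need not stop: the first $C$ terms might cancel on classes which shrink to a point of $\Zh$ as $C\to\infty$. Second, for a product \eqref{monomial} each rational point contributes a divergent series, and the series from different points might cancel each other. We overcome the second obstacle by an algebraic independence theorem for Mordell integrals and partial theta functions. It reduces every cancellation to the vanishing of infinitely many shifted Kloosterman sums. We overcome the first by showing that this vanishing depends only on $n$ modulo a fixed integer, whatever the shift.

Section~\ref{Section notations} sets up the expansions at rational points and states the precise form of Theorem~\ref{dichotomy}. Section~\ref{Section Kloosterman} studies the Kloosterman sums, and Section~\ref{Section independence} proves the algebraic independence. We prove Theorem~\ref{dichotomy} in Section~\ref{Section main proof}, and the remaining statements in Section~\ref{Section small weight}.

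\section{Notations}\label{Section notations}

\subsection{The generators}
A \emph{modular form of weight $k\in\frac12\Z$} will mean a holomorphic function $g$ on $\HH$ such that $g/\eta^{2k}$ is a modular function for some $\Gamma(N)$. Poles at the cusps are allowed. For integers $0<r<m$ put
\[
\theta_{m,r}\defeq\sum_{l\equiv r\Mod{2m}}l\,q^{l^2/4m},\qquad\psi_{m,r}\defeq\sum_{l\equiv r\Mod{2m}}\sgn(l)\,q^{l^2/4m}.
\]
A \emph{mock theta function} is a holomorphic function $h$ on $\HH$ for which there is a linear combination $\theta$ of the $\theta_{m,r}$, called the shadow, such that
\[
\widehat h(\tau)\defeq h(\tau)+\int_{-\overline\tau}^{i\infty}\frac{\theta(w)\,dw}{\sqrt{-i(w+\tau)}}
\]
has at most exponential growth at the cusps and $\widehat h/\eta$ is invariant under some $\Gamma(N)$. Each of the three kinds of generators of $\mR$ is stable under $\tau\mapsto t\tau+s$ for $t\in\Q_{>0}$ and $s\in\Q$.

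Let $\sigma_u$ be the automorphism which raises roots of unity to the power $u$. For $\gamma=\sm abcd\in\SL_2(\Z/N\Z)$ and $(u,N)=1$, put $\gamma^{(u)}\defeq\sm a{ub}{u^{-1}c}d$. We use three known facts.

\begin{enumerate}
\item[(F1)] (\cite[\S3.5, \S6.2]{Shimura}) The modular functions of level $N$ which are holomorphic on $\HH$ are spanned by those with rational coefficients. If a modular function $f$ of level $N$ has rational coefficients, then $f\circ\gamma$ has coefficients in $\Q(e(1/N))$ and $(f\circ\gamma)^{\sigma_u}=f\circ\gamma^{(u)}$.

\item[(F2)] (\cite{BS}; see also \cite[\S\S8--9]{DMZ}) For each $m$ there are mock theta functions $H_{m,r}$ with rational coefficients and with shadows $\kappa_m\theta_{m,r}$, where $\kappa_m\neq0$, such that $(\widehat H_{m,r})_r$ transforms by the representation dual to that of $(\theta_{m,r})_r$. In particular, the exponents of $H_{m,r}$ lie in $-r^2/4m+\Z$.

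\item[(F3)] (\cite[\S3.3]{AAD}) For $\gamma=\sm abcd\in\SL_2(\Z)$ with $c>0$, write $\eta(\gamma\tau)=v(\gamma)(c\tau+d)^{1/2}\eta(\tau)$. Then $v(\gamma)$ is a $24$th root of unity which depends only on $\gamma\Mod{24}$, multiplied by $(\frac dc)$ if $c$ is odd and by $(\frac cd)$ if $c$ is even. If $t$ is a positive divisor of $c$ with $(t,6)=1$, then
\begin{equation}\label{eta dilation}
v\left(\sm a{tb}{c/t}d\right)=\left(\frac dt\right)v(\gamma)^t.
\end{equation}
\end{enumerate}

The \emph{spectrum} of $\psi_{m,r}$ is the set $\{l^2/4m:l\equiv r\Mod{2m}\}$. The spectrum of $H_{m,r}$ is the negative of this set.

\begin{lemma}\label{normal form lemma}
Let $F\in\mR$. After replacing $\tau$ by a positive integer multiple of $\tau$, we can write $F$ as a finite sum
\begin{equation}\label{normal form}
F=\sum_{j\in\Z}\sum_{k\in\frac12\Z}q^jF_{j,k}(h_1,\dots,h_s),\qquad F_{j,k}(X)=\sum_\alpha g_{j,k,\alpha}X^\alpha.
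\end{equation}
Here each $h_i$ is some $H_{m,r}$ or $\psi_{m,r}$, the spectra $\Lambda_i$ of the $h_i$ are pairwise disjoint subsets of $\Z$, and $g_{j,k,\alpha}$ is a modular form of weight $k-|\alpha|/2$ with integer exponents. If $F$ has weight at most $k_1$, then only $k\leq k_1$ occur. If $F$ has rational coefficients, then the $g_{j,k,\alpha}$ may be taken to have rational coefficients.
\end{lemma}

\begin{proof}
Rescale $\tau$ so that all the generators occurring in $F$, and their shadows, have integer exponents. A series \eqref{partial theta} with even $\xi$ is a modular form of weight $\frac12$ plus a constant. One with odd $\xi$ is a combination of the $\psi_{m,r}$, for any $m$ such that $4mt$ is the square of a sufficiently divisible integer. In the same way the shadows are combinations of the $\theta_{m,r}$. So we need only one $m$ from each class of $\Q^\times$ modulo squares, and only those $r$ with $4m\mid r^2$. The resulting spectra are disjoint. A mock theta function differs from the combination of the $H_{m,r}$ with the same shadow by a modular form of weight $\frac12$. This gives \eqref{normal form}.

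If $F$ has rational coefficients, apply to all coefficients a $\Q$-linear map $\C\to\Q$ which fixes $1$. This fixes $F$ and the $h_i$. By (F1) it takes modular forms to modular forms of the same weight.
\end{proof}

Until the end of Section~\ref{Section main proof} we fix $F$ as in \eqref{normal form}, with rational $g_{j,k,\alpha}$.

\subsection{Expansions at rational points}
Let $\gamma=\sm abcd\in\SL_2(\Z)$ with $c>0$. We always write
\[
x=-\frac dc,\qquad\tau=x+iz,\qquad\text{so that}\qquad c\tau+d=icz,\qquad\gamma\tau=\frac ac+\frac i{c^2z}.
\]
For a modular form $g$ of weight $k$, put $g_\gamma\defeq\eta^{2k}\cdot\big((g/\eta^{2k})\circ\gamma^{-1}\big)$. Then
\begin{equation}\label{g expansion}
g(\tau)=(icz)^{-k}v(\gamma)^{-2k}g_\gamma(\gamma\tau).
\end{equation}
For $h=H_{m,r}$, let $h_\gamma$ be the holomorphic part of $\eta\cdot\big((\widehat h/\eta)\circ\gamma^{-1}\big)$. For $h=\psi_{m,r}$ we put $h_\gamma\defeq0$.

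Introduce commuting symbols $[\mu]$ for $\mu\in\Z$. If $h_i=\psi_{m,r}$, put $\mu_l=l^2/4m$ and $C_i=(2m)^{-1/2}$. If $h_i=H_{m,r}$, put $\mu_l=-l^2/4m$ and $C_i=-\sqrt{-1}\,\kappa_m$. Define
\[
\Theta_{i,x}\defeq C_i\sum_{l\equiv r\Mod{2m}}l\,e(\mu_lx)\,[\mu_l],
\]
and let $\mS$ be the span of all the $\Theta_{i,x}$. For $\Theta=\sum_\mu b(\mu)[\mu]\in\mS$ and $\re z>0$, put
\begin{equation}\label{I def}
\Theta^\pm(u)\defeq\sum_{\pm\mu>0}b(\mu)e^{-2\pi|\mu|u},\qquad
I(\Theta;z)\defeq\int_0^\infty\frac{\Theta^-(u)}{\sqrt{u+z}}\,du+\int_0^\infty\frac{\Theta^+(u+z)}{\sqrt u}\,du.
\end{equation}
Then
\begin{equation}\label{h expansion}
h_i(\t a u)=(icz)^{-1/2}v(\gamma)^{-1}(h_i)_\gamma(\gamma\tau)+I(\Theta_{i,x};z).
\end{equation}
For $\psi_{m,r}$ this is termwise integration. For $H_{m,r}$ it is the usual transformation law \cite{Zwegers}: the nonholomorphic parts at $\infty$ and at $x$ are integrals from $-\overline\tau$ to $i\infty$ and to $-x$, so they differ by the integral from $-x$ to $i\infty$. Since $\theta_{m,r}$ is a cusp form of weight $\frac32$, we have $I(\Theta_{i,x};z)\ll(\re z)^{-1/2}$ for $\re z\leq1$, uniformly in $x$.

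For each triple $G=(j,k,\beta)$, where $\beta$ is a multi-index, define
\begin{equation}\label{G def}
k_G\defeq k-\frac{|\beta|}2,\qquad
G_\gamma\defeq\sum_{\alpha\geq\beta}\binom\alpha\beta(g_{j,k,\alpha})_\gamma\prod_{i=1}^s(h_i)_\gamma^{\alpha_i-\beta_i}.
\end{equation}
Only finitely many different series $G_\gamma$ occur. Let $P_G(\gamma,\nu)$ be the coefficient of $q^{-\nu}$ in $G_\gamma$.

Fix a multiple $N$ of $24$ and of the levels of all the forms above. We take $N$ so divisible that each $\nu>0$ for which some $P_G(\gamma,\nu)$ is nonzero satisfies
\begin{equation}\label{N choice}
N\nu\in\Z,\qquad N/\nu\in\Z,\qquad\ord_p\nu<\ord_pN\ \text{ for all }p\mid N.
\end{equation}

\begin{lemma}\label{reciprocity}
The number $P_G(\gamma,\nu)$ lies in $\Q(e(1/N))$ and depends only on $\gamma\Mod N$. Moreover, $\sigma_uP_G(\gamma,\nu)=P_G(\gamma^{(u)},\nu)$.
\end{lemma}

\begin{proof}
By \eqref{G def} it is enough to treat the series $g_\gamma$ and $(H_{m,r})_\gamma$. The first case is (F1).

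For the second, the functions $\eta\,\theta_{m,r}E_4/E_6$, with $0<r<m$, are linearly independent modular functions with rational coefficients. By (F1), the matrices $\rho(\gamma)$ by which they transform satisfy $\sigma_u\rho(\gamma)=\rho(\gamma^{(u)})$. By (F2), the functions $\widehat H_{m,r}/\eta$ transform by the dual representation, which has the same property. Finally, the $H_{m,r}$ have rational coefficients.
\end{proof}

For $\lambda\in\Q_{>0}$, with $\nu=\lambda c^2$, put
\begin{equation}\label{w def}
w_G(x,\lambda)\defeq c^{-k_G}v(\gamma)^{-2k_G}P_G(\gamma,\nu)\,e\left(-\frac{\nu a}c\right).
\end{equation}
This is the coefficient of $(iz)^{-k_G}e^{2\pi\lambda/z}$ in $(icz)^{-k_G}v(\gamma)^{-2k_G}G_\gamma(\gamma\tau)$. By \eqref{g expansion} and \eqref{h expansion}, it depends on $\gamma$ only through $x\in\Q/\Z$. It vanishes unless $\lambda c^2\leq N$. We also put
\begin{equation}\label{Phi x}
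\Phi_x(\lambda;z)\defeq\sum_{G=(j,k,\beta)}e(jx)\,e^{-2\pi jz}(iz)^{-k_G}w_G(x,\lambda)\prod_{i=1}^sI(\Theta_{i,x};z)^{\beta_i}.
\end{equation}

\begin{lemma}\label{local lemma}
There is an $A$ with the following property. For every $\varepsilon>0$, uniformly in $x$ and $z$ with $y=\re z\leq1$ and $\re(1/z)\geq\varepsilon c^2$, we have
\[
F(x+iz)=\sum_{\lambda>0}\Phi_x(\lambda;z)e^{2\pi\lambda/z}+O(y^{-A}),\qquad\Phi_x(\lambda;z)=O(y^{-A}).
\]
The number of nonzero terms in the sum is bounded.
\end{lemma}

\begin{proof}
Insert \eqref{g expansion} and \eqref{h expansion} into \eqref{normal form}, and expand in powers of the $I(\Theta_{i,x};z)$. The polar parts of the $G_\gamma$ give the displayed sum. The other parts of $G_\gamma(\gamma\tau)$ are bounded, because $\im\gamma\tau=\re(1/z)/c^2\geq\varepsilon$. All remaining factors are polynomially bounded, since $y\leq|z|\leq\varepsilon^{-1/2}$ and $c^2\leq1/(\varepsilon y)$.
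\end{proof}

\subsection{The Kloosterman sums}
For $n\in\Zh$ define the finite sum
\begin{equation}\label{K def}
K_G(\lambda,n)\defeq\sum_{x\in\Q/\Z}w_G(x,\lambda)e(-nx).
\end{equation}
For $G=(j,k,\beta)$, let $\Lambda_G$ be the set of integers $j+\mu_1+\dots+\mu_{|\beta|}$ in which $\beta_i$ of the summands $\mu_t$ are taken from $\Lambda_i$, for each $i$. Put
\[
Z\defeq\{n\in\Zh:\ K_G(\lambda,n-\mu)=0\text{ for all }G,\ \text{all }\lambda>0\text{ and all }\mu\in\Lambda_G\}.
\]

\begin{theorem}\label{criterion}
The set $Z$ is a union of residue classes modulo $2N^3$, and $a(n)=O(n^A)$ for integers $n\in Z$. The complement of $Z$ is a finite union of residue classes on each of which {\rm(i)} of Theorem~\ref{dichotomy} holds.
\end{theorem}

By Lemma~\ref{normal form lemma}, this implies Theorem~\ref{dichotomy}.

\begin{remark}
If $|\beta|=\deg F_{j,k}$, then the $K_G$ are the usual Kloosterman sums of the modular form $g_{j,k,\beta}$. Suppose that $F$ vanishes on a progression. Then this modular form has polynomially bounded coefficients on every translate of the progression by $-\mu$, for $\mu\in\Lambda_G$.
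\end{remark}

\section{Vanishing of the Kloosterman sums}\label{Section Kloosterman}

Fix $G$ and drop it from the notation, so that $k$ now means $k_G$. This section proves the following.

\begin{proposition}\label{periodic vanishing}
The set $\{n\in\Zh:K(\lambda,n)=0\text{ for all }\lambda>0\}$ is a union of residue classes modulo $2N^3$.
\end{proposition}

Call a positive rational number an \emph{$N$-unit} if it involves only primes dividing $N$. By \eqref{N choice}, all the $\nu$ which occur are $N$-units. The first lemma extends Lehmer's factorization of the Kloosterman sums for $p(n)$ \cite{Lehmer}.

\begin{lemma}\label{factorization}
Let $\lambda$ be an $N$-unit, and let $c_1\geq1$ be prime to $N$. Then
\[
K\left(\frac\lambda{c_1^2},n\right)=c_1^{-k}\,\sigma_{c_1}^{-1}\big(K(\lambda,n)\big)\sum_{d_1\Mod{c_1}^*}\left(\frac{d_1}{c_1}\right)^{2k}e\left(\frac{nd_1-\lambda d_1^{-1}}{c_1}\right).
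\]
Here $\lambda d_1^{-1}$ is computed modulo $c_1$, and $\sigma_{c_1}$ acts on the field generated by the roots of unity of $N$-unit order.
\end{lemma}

\begin{proof}
The terms on the left have $c=c_0c_1$ and $\nu=\lambda c_0^2$, where $c_0$ is an $N$-unit. Put $\gamma_0=\sm a{c_1b}{c_0}d$, which reduces to $\gamma^{(c_1)}$ modulo $N$. Lemma~\ref{reciprocity} and \eqref{eta dilation} give
\[
v(\gamma)^{-2k}P(\gamma,\nu)=\left(\frac d{c_1}\right)^{2k}\sigma_{c_1}^{-1}\big(v(\gamma_0)^{-2k}P(\gamma_0,\nu)\big).
\]
We also have $c_0^{-k}=(\frac{c_0}{c_1})^{2k}\sigma_{c_1}^{-1}(c_0^{-k})$. Define $d_1$ by $d\equiv c_0d_1\Mod{c_1}$. The Chinese Remainder Theorem gives
\[
e\left(\frac{nd-\nu a}{c_0c_1}\right)=\sigma_{c_1}^{-1}\left(e\left(\frac{nd-\nu a}{c_0}\right)\right)e\left(\frac{nd_1-\lambda d_1^{-1}}{c_1}\right).
\]
The product of the three expressions under $\sigma_{c_1}^{-1}$ is the term of $K(\lambda,n)$ at $-d/c_0$, which depends only on $d\Mod{c_0}$. Now sum over $c_0$, over $d\Mod{c_0}$ and over $d_1\Mod{c_1}$.
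\end{proof}

Every $\lambda$ which occurs in \eqref{w def} is an $N$-unit divided by such a $c_1^2$. So for Proposition~\ref{periodic vanishing} we may assume that $\lambda$ and $c$ are $N$-units. Then $K(\lambda,n)$ depends only on the image of $n$ in $\Z_N\defeq\prod_{p\mid N}\Z_p$.

Let $u\in\Z_N$ with $u\equiv1\Mod N$. Given $\gamma$, choose integers $a'\equiv ua$ and $d'\equiv u^{-1}d\Mod{Nc}$, and put $b'=(a'd'-1)/c$. Then $\gamma'=\sm{a'}{b'}c{d'}\in\SL_2(\Z)$ is congruent to $\gamma$ modulo $N$. Since $24\mid N$ and $c$ is an $N$-unit, (F3) gives
\begin{equation}\label{substitution}
v(\gamma')=v(\gamma),\qquad P(\gamma',\nu)=P(\gamma,\nu).
\end{equation}
The map $d\mapsto d'$ permutes the reduced classes modulo $c$. Part (1) of the next lemma is analogous to Radu's theorem that partition congruences hold on square classes \cite{Radu}.

\begin{lemma}\label{local properties}
Let $\lambda$ be an $N$-unit.
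\begin{enumerate}
\item If $u\equiv1\Mod N$, then $\sigma_uK(\lambda,n)=K(\lambda,u^2n)$.
\item Let $p^f\,\|\,N$ with $f\geq1$. If $p^f\mid n$ and $p^{2f}\mid c$, then the terms of $K(\lambda,n)$ with denominator $c$ sum to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The automorphism $\sigma_u$ fixes $\sqrt c$, $v(\gamma)$ and $P(\gamma,\nu)$. It sends $e\big(\frac{nd-\nu a}c\big)$ to $e\big(\frac{u^2nd'-\nu a'}c\big)$. With \eqref{substitution}, this proves (1).

For (2), let $u$ be $1+p^{\ord_pc-\ord_p\nu-1}$ at $p$ and $1$ at the other primes. By \eqref{N choice} we have $\ord_p\nu+1\leq f$. Hence $u\equiv1\Mod N$ and $e(n(d'-d)/c)=1$. Since $p\nmid a$, the number $e(-\nu(a'-a)/c)$ is a primitive $p$th root of unity $\zeta_d$. Replacing $u$ by $u^t$ replaces $\zeta_d$ by $\zeta_d^t$. So the sum is unchanged when its term at $d$ is multiplied by $\zeta_d^t$. Averaging over $0\leq t<p$ gives $0$.
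\end{proof}

\begin{proof}[Proof of Proposition~\ref{periodic vanishing}]
Let $n\equiv n'\Mod{2N^3}$ in $\Z_N$. We show that $K(\lambda,n)=0$ implies $K(\lambda,n')=0$ for each $N$-unit $\lambda$. We may assume that $n$ and $n'$ differ at only one prime $p$, say $p^f\,\|\,N$.

Suppose that $p^{2f}\mid n$. By Lemma~\ref{local properties}(2), only denominators with $p^{2f}\nmid c$ contribute to either sum. For these we have $n\equiv n'\Mod c$, so the two sums are equal.

Otherwise $n'/n\in1+2p^f\Z_p$ at $p$. Then $n'=u^2n$ for some $u\equiv1\Mod N$, and Lemma~\ref{local properties}(1) applies.
\end{proof}

\section{Algebraic independence of the Mordell integrals}\label{Section independence}

All asymptotic expansions in this section are for $z\to0$, uniformly in each sector $|\arg z|\leq\frac\pi2-\varepsilon$.

Let $\Theta\in\mS$. The functions $\Theta^\pm(u)$ are cusp forms of weight $\frac32$ evaluated at $iu$. Expanding them at the cusp $0$ gives
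\[
\Theta^\pm(u)=\sqrt\pi\,u^{-3/2}\sum_{\omega>0}\omega\,c_\Theta(\pm\omega)e^{-\omega/u}.
\]
Here $\omega$ runs over the multiples of a positive number, and $c_\Theta$ grows at most polynomially. The map $\Theta\mapsto c_\Theta$ is linear and injective. The next lemma is a form of the expansion of Lawrence and Zagier \cite{LZ}.

\begin{lemma}\label{asymptotic lemma}
We have $I(\Theta;z)\sim\phi_\Theta(z)=\sum_{l\geq0}\phi_{\Theta,l}z^l$, where for all large $l$
\begin{equation}\label{phi coefficients}
\phi_{\Theta,l}=\Gamma(l+\tfrac12)\sum_{\omega\neq0}c_\Theta(\omega)\,\omega^{-l}.
\end{equation}
\end{lemma}

\begin{proof}
The second integral in \eqref{I def} equals $\int_z^\infty\Theta^+(u)(u-z)^{-1/2}du$. We take its path straight from $z$ to $2|z|$, and then along the real axis. In both integrals the part with $|u|\leq2|z|$ is exponentially small. On the rest we expand $(u\pm z)^{-1/2}$ by the binomial theorem. The coefficient of $z^l$ is
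\[
\frac{\Gamma(l+\frac12)}{\sqrt\pi\,l!}\int_0^\infty\big(\Theta^+(u)+(-1)^l\Theta^-(u)\big)u^{-l-1/2}du.
\]
For large $l$ we can integrate termwise, using $\int_0^\infty e^{-\omega/u}u^{-l-2}du=l!\,\omega^{-l-1}$.
\end{proof}

Let $\C\{z\}$ be the ring of convergent power series.

\begin{proposition}\label{independence}
If $\Theta_1,\dots,\Theta_t\in\mS$ are linearly independent over $\C$, then $\phi_{\Theta_1},\dots,\phi_{\Theta_t}$ are algebraically independent over $\C\{z\}[z^{-1/2}]$.
\end{proposition}

\begin{proof}
We use the calculus of factorially divergent series of Bender \cite{Bender} and Borinsky \cite{Borinsky}, which is an elementary case of \'Ecalle's alien derivations.

Fix $\rho>0$. Let $\mathcal D$ be the set of formal series $f=\sum f_lz^l$ for which there are formal series $\Delta^\pm f=\sum_jd_j^\pm z^j$ such that, for every $J\geq0$,
\begin{equation}\label{D def}
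f_l=\sum_\pm\sum_{j<J}d_j^\pm\,\Gamma(l-j+\tfrac12)(\pm\rho)^{j-l}+O\big(\Gamma(l-J+\tfrac12)\rho^{-l}\big)\qquad(l\to\infty).
\end{equation}
Taking $l$ even and then odd shows that $f$ determines $\Delta^\pm f$. Convergent series lie in $\mathcal D$, and $\Delta^\pm$ kill them.

Let $f,g\in\mathcal D$. In $\sum_if_ig_{l-i}$, the terms with $J\leq i\leq l-J$ contribute
\[
\ll\rho^{-l}\sum_{i=J}^{l-J}\Gamma(i+\tfrac12)\Gamma(l-i+\tfrac12)\ll\Gamma(l-J+\tfrac12)\rho^{-l}.
\]
Indeed, by the log-convexity of $\Gamma$, each inner term of this sum is at most $\Gamma(J+\frac32)\Gamma(l-J-\frac12)$. Inserting \eqref{D def} into the other $2J$ terms shows that $fg\in\mathcal D$ and $\Delta^\pm(fg)=f\Delta^\pm g+g\Delta^\pm f$.

Now suppose that the proposition fails. Separating integral and half-integral powers of $z$, we get a nonzero $R\in\C\{z\}[X_1,\dots,X_t]$ with $R(\phi_{\Theta_1},\dots,\phi_{\Theta_t})=0$. Choose a counterexample with $t$ minimal, and then with $\deg R$ minimal. Choose $\omega$ of least absolute value such that some $c_{\Theta_i}(\omega)$ is nonzero, and take $\rho=|\omega|$. By \eqref{phi coefficients}, each $\phi_{\Theta_i}$ lies in $\mathcal D$, and $\Delta^\pm\phi_{\Theta_i}$ is the constant $c_{\Theta_i}(\pm\rho)$.

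Put $D\defeq\sum_ic_{\Theta_i}(\omega)\,\partial/\partial X_i$. Applying $\Delta^{\sgn\omega}$ to the relation shows that $DR$ is also a relation. It has smaller degree, so $DR=0$. After a $\C$-linear change of the $\Theta_i$ we have $D=\partial/\partial X_t$. Then $R$ does not involve $X_t$, which contradicts the choice of $t$.
\end{proof}

For $n\in\Zh$ put
\[
\Phi(\lambda,n;z)\defeq\sum_{x\in\Q/\Z}e(-nx)\Phi_x(\lambda;z).
\]
For fixed $\lambda$ this is a finite sum, so it is periodic in $n$.

\begin{proposition}\label{Phi dichotomy}
Fix $\lambda>0$ and $n\in\Zh$. If $K_G(\lambda,n-\mu)=0$ for all $G$ and all $\mu\in\Lambda_G$, then $\Phi(\lambda,n;z)$ vanishes identically. Otherwise $\Phi(\lambda,n;z)\sim C_0z^{\delta_0}$ for some $C_0\neq0$ and $\delta_0\in\frac12\Z$.
\end{proposition}

\begin{proof}
Let $V\subset\mS$ be spanned by the finitely many $\Theta_{i,x}$ which occur. Define
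\[
T_{j,k,e}\defeq\sum_{|\beta|=e}\ \sum_{x\in\Q/\Z}e\big((j-n)x\big)\,w_{(j,k,\beta)}(x,\lambda)\prod_{i=1}^s\Theta_{i,x}^{\beta_i}\ \in\ \Sym^eV.
\]
Extend the linear map $\Theta\mapsto I(\Theta;z)$ to an algebra homomorphism on $\Sym V$. By \eqref{Phi x},
\[
\Phi(\lambda,n;z)=\sum_{j,k,e}\exp(-2\pi jz)\,(iz)^{e/2-k}\,I(T_{j,k,e};z).
\]
If every $T_{j,k,e}$ is zero, then $\Phi=0$. Suppose that some $T_{j,k,e}$ is nonzero. For fixed $e$, the functions $\exp(-2\pi jz)z^{e/2-k}$ are linearly independent. So the asymptotic expansion of $\Phi$ is a nonzero polynomial over $\C\{z\}[z^{-1/2}]$, evaluated at the $\phi_\Theta$ for a basis of $V$. By Proposition~\ref{independence}, this expansion is nonzero.

It remains to decide when the $T_{j,k,e}$ vanish. A basis of $V$ stays linearly independent when we keep only a suitable finite set of the symbols $[\mu]$. Hence $\Sym^eV$ embeds into the formal series in the $[\mu]$.

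Consider a monomial $[\mu_1]\cdots[\mu_e]$ with all $\mu_t\in\bigcup_i\Lambda_i$. Since the $\Lambda_i$ are disjoint, it occurs in $\prod_i\Theta_{i,x}^{\beta_i}$ for exactly one $\beta$. Its coefficient there is $e((\mu_1+\dots+\mu_e)x)$ times a nonzero constant independent of $x$. So its coefficient in $T_{j,k,e}$ is a nonzero multiple of
\[
K_{(j,k,\beta)}(\lambda,\,n-j-\mu_1-\dots-\mu_e).
\]
These are exactly the sums in the statement.
\end{proof}

\section{Proof of Theorem~\ref{criterion}}\label{Section main proof}

By Proposition~\ref{periodic vanishing}, the set $Z$ is an intersection of unions of classes modulo $2N^3$. So it is itself such a union.

\subsection{Classes contained in \texorpdfstring{$Z$}{Z}}
Let $M=2N^3$ and $b\in Z\cap\Z$. We have
\[
F^b(\tau)=\frac1M\sum_{t\Mod M}e\left(-\frac{bt}M\right)F\left(\tau+\frac tM\right).
\]
For fixed $\lambda$ and $z$, consider the finitely supported function
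\begin{equation}\label{sieved Phi}
x\longmapsto\frac1M\sum_{t\Mod M}e\left(-\frac{bt}M\right)\Phi_{x+t/M}(\lambda;z)
\end{equation}
on $\Q/\Z$. Its Fourier transform at $n\in\Zh$ is $\Phi(\lambda,n;z)$ if $n\equiv b\Mod M$, and is $0$ otherwise. By Proposition~\ref{Phi dichotomy} this transform is identically zero. Hence so is \eqref{sieved Phi}.

Given $\tau$ with $y=\im\tau\leq\frac12$, choose $\gamma$ with $c>0$ and $\im\gamma\tau\geq\frac{\sqrt3}2$. The denominator of $x+t/M$ is at most $Mc$. So Lemma~\ref{local lemma} applies at all these points, with the same $z$ and with $\varepsilon=1/(2M^2)$. The main terms cancel, because \eqref{sieved Phi} vanishes. Thus $F^b(\tau)=O(y^{-A})$. Cauchy's formula with $y=1/n$ gives $a(n)=O(n^A)$ for $n\equiv b\Mod M$.

\subsection{Classes outside \texorpdfstring{$Z$}{Z}}
The complement of $Z$ is compact. It therefore suffices to prove (i) on some residue class containing a given $n_0\in\Zh\setminus Z$.

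Only finitely many of the $\lambda$ which occur exceed any given positive number. By Proposition~\ref{Phi dichotomy}, there is then a largest $\lambda_0$ with $\Phi(\lambda_0,n_0;z)\not\equiv0$, and $\Phi(\lambda_0,n_0;z)\sim C_0z^{\delta_0}$. Choose a residue class containing $n_0$ on which $\Phi(\lambda,n;z)=\Phi(\lambda,n_0;z)$ for all $\lambda\geq\lambda_0$. Let $n\to\infty$ in this class.

Fix a small $\kappa\in(0,1)$ with $N\kappa^2<\lambda_0$, and put $y=\kappa/\sqrt n$. In the integral
\[
a(n)=\int_{iy}^{1+iy}F(\tau)e(-n\tau)\,d\tau,
\]
the major arcs are the segments $|\re\tau-x|\leq1/\sqrt n$, for those $x\in\Q/\Z$ with denominator $c\leq1/\kappa$. They are disjoint for large $n$.

For $\tau$ outside the major arcs, choose $\gamma$ with $c>0$ and $\im\gamma\tau\geq\frac{\sqrt3}2$. Either $c>1/\kappa$ or $|z|>1/\sqrt n$. In both cases $\im\gamma\tau=y/(c^2|z|^2)\leq\kappa\sqrt n$. By Lemma~\ref{local lemma}, the integrand there is $O(e^{B\kappa\sqrt n})$, where $B=2\pi(N+2)$.

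On the major arcs we apply Lemma~\ref{local lemma} and put $z=W/\sqrt n$. This gives
\begin{equation}\label{major arcs}
\begin{split}
a(n)=\sum_{x:\,c\leq1/\kappa}\ \sum_{\lambda>0}\frac{e(-nx)}{i\sqrt n}\int_{\kappa-i}^{\kappa+i}\Phi_x\left(\lambda;\frac W{\sqrt n}\right)e^{2\pi\sqrt n(W+\lambda/W)}\,dW\\+\,O\big(e^{B\kappa\sqrt n}\big).
\end{split}
\end{equation}
The number of terms does not depend on $n$. Replace each path by an arc of the circle $|W|=\sqrt\lambda$ in the right half-plane, joined radially to $\kappa\pm i$. On the radial segments, $\re(W+\lambda/W)$ is largest at $\kappa\pm i$, where it is at most $\kappa(1+\lambda)$. So these segments are absorbed by the error term. On the arc $W=\sqrt\lambda e^{i\vartheta}$ we have $W+\lambda/W=2\sqrt\lambda\cos\vartheta$.

Each term of \eqref{major arcs} with $\lambda<\lambda_0$ is therefore $O(n^Ae^{4\pi\sqrt{\lambda n}}+e^{B\kappa\sqrt n})$. For $\lambda\geq\lambda_0$, every $x$ with $\Phi_x(\lambda;z)\neq0$ has $c^2\leq N/\lambda_0<\kappa^{-2}$. So the sum over $x$ is complete and gives $\Phi(\lambda,n_0;z)$. This vanishes identically for $\lambda>\lambda_0$. For $\lambda=\lambda_0$ we apply Laplace's method at $\vartheta=0$. If $\kappa$ is so small that $B\kappa<4\pi\sqrt{\lambda_0}$, we obtain
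\[
a(n)\sim\frac{C_0}{\sqrt2}\,\lambda_0^{\frac{\delta_0}2+\frac14}\,n^{-\frac{\delta_0}2-\frac34}\,e^{4\pi\sqrt{\lambda_0n}}.
\]
This completes the proof of Theorem~\ref{criterion}, and hence of Theorem~\ref{dichotomy}.

\section{Proofs of Theorem~\ref{small weight} and the corollaries}\label{Section small weight}

\begin{proof}[Proof of Theorem~\ref{small weight}]
The series $F^b$ is a combination of translates of $F$. So it lies in $\mR$ and satisfies the same bound on the weight. Its coefficients are rational and polynomially bounded. Put it in the form \eqref{normal form}; the rescaling of $\tau$ does not affect the conclusions.

By Theorem~\ref{criterion}, the set $Z$ attached to $F^b$ is all of $\Zh$. Thus $K_G(\lambda,n)=0$ for all $G$, $\lambda$ and $n$. Fourier inversion in \eqref{K def} gives $w_G(x,\lambda)=0$ for all $x$ and all $\lambda>0$. So no $G_\gamma$ has a pole.

Suppose that $F_{j,k}\neq0$. For $|\beta|=\deg F_{j,k}$ we have $G_\gamma=(g_{j,k,\beta})_\gamma$. Hence these $g_{j,k,\beta}$ are holomorphic at all cusps. One of them is nonzero, so $\deg F_{j,k}\leq2k$. This rules out $k<0$, and it shows that $F_{j,0}$ is a constant. Part (a) follows.

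For $k=\frac12$ it shows that $F_{j,k}=g+\sum_ic_iX_i$ with constants $c_i$. Let $h$ be the sum of $g$ and of those $c_ih_i$ for which $h_i$ is some $H_{m,r}$. The case $\beta=0$ says that the mock theta function $h$ has no pole at any cusp. By the Bruinier--Funke pairing \cite[Proposition~3.5]{BF}, the Petersson norm of its shadow is zero (compare \cite{GOR}). So $h$ is a holomorphic modular form of weight $\frac12$. By the theorem of Serre and Stark \cite{SS}, it is a constant plus a combination of series \eqref{partial theta}. The remaining $h_i$ are also of the form \eqref{partial theta}. This proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{SML}]
For rational coefficients the corollary follows from Theorems~\ref{dichotomy} and \ref{small weight}. In general, Lemma~\ref{normal form lemma} and (F1) give $F=\sum_ic_iF_i$, where the $c_i$ are linearly independent over $\Q$. Here the $F_i\in\mR$ have rational coefficients and satisfy the same bound on the weight. A coefficient of $F$ vanishes exactly when the corresponding coefficient of every $F_i$ does.
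\end{proof}

\begin{proof}[Proof of Corollary~\ref{k-rank corollary}]
For a root of unity $\zeta$, summing \eqref{k-rank} gives
\[
\sum_{n,r}N_k(r,n)\zeta^rq^n=\frac1{(q;q)_\infty}\sum_{l\neq0}(-1)^{l-1}q^{l((2k-1)l-1)/2}\,\frac{1-q^l}{1-\zeta q^l}.
\]
If $\zeta=1$, the last sum is $1$ minus a power of $q$ times a theta series.

If $\zeta\neq1$, it is a combination of two Appell functions of level $2k-1$ at torsion points. By Zwegers \cite{Zwegers,ZwegersAppell}, such a function, times a power of $q$, is completed to a form of weight $1$ by adding theta series multiplied by nonholomorphic Eichler integrals of the $\theta_{m,r}$ or by powers of $q$. By (F2), it therefore lies in $\mR$ and has weight at most $1$.

Since $1/(q;q)_\infty=q^{1/24}/\eta$, the series $\sum_nN_k(a,m;n)q^n$ lies in $\mR$ and has weight at most $\frac12$. A shift of $n$ multiplies it by a power of $q$. Now apply Corollary~\ref{SML}.
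\end{proof}

\end{document}
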